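\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\gls}{\ensuremath{\mathtt{GLS}}}
\newcommand{\R}{\mathbb R}
\newcommand{\lb}{\boldsymbol{\lambda}}
\newcommand{\mb}{\boldsymbol{\mu}}
\newcommand{\nb}{\boldsymbol{\nu}}
\newcommand{\db}{\boldsymbol{d}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Aitken-Type Theorem\\ for Strategic Data Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the precision of every observation is fixed, generalized least squares (GLS) is the best linear unbiased estimator. Gast, Ioannidis, Loiseau and Roussillon studied a game in which the data sources choose these precisions. Their main theorem says that another estimator can then beat GLS at equilibrium, but only by a bounded factor.

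In this paper, we give a short proof of both claims. The first follows from a two-agent game whose equilibria we write down exactly. The second follows from one inequality, differentiated once. Our example also shows that the second claim is false as originally stated: it can fail when an agent uses the largest admissible precision at the GLS equilibrium. We prove it, with the original constant, in all other cases, and we give a weaker bound that holds without exception.
\end{abstract}

\section{Introduction}

Accurate data is often costly for the person who supplies it, because it takes effort to produce or reveals something private. If that person also benefits from the analysis, the accuracy of the estimate becomes a public good. The analyst's choice of estimator then has two effects: it determines how well the data is used, and how good the data is. Aitken's theorem~\cite{aitken}, which says that generalized least squares (\gls) has the smallest covariance among linear unbiased estimators, accounts only for the first.

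Gast \emph{et al.}~\cite{gast} analyze both effects in a linear regression game. Their Aitken-type theorem \cite[Theorem~5]{gast} has a negative part, that \gls{} need not give the smallest estimation cost at equilibrium, and a positive part, that it comes within a factor
\[
\frac{\pmax(q+\pmin)}{\pmin(q+\pmax)}=\frac{1+q/\pmin}{1+q/\pmax}
\]
of doing so. Here $\pmin$ and $\pmax$ bound the growth of the agents' costs, and $q$ is the degree of the estimation cost.

Our contributions are as follows.
\begin{itemize}
\item[$(i)$] We prove the negative part by evaluating two gradients in an explicit game. This replaces the longest argument in~\cite{gast}, which differentiates the equilibrium through the implicit function theorem, solves the linearized system, and then sends a cost exponent to infinity.
\item[$(ii)$] We prove the positive part in a few lines, with no intermediate lemma, by rescaling the two equilibria simultaneously.
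\item[$(iii)$] We correct the statement of the positive part. The proof in~\cite{gast} tacitly assumes that all precisions at the \gls{} equilibrium can be increased. We show that the claim is false without this condition, so it cannot be proved verbatim. We obtain the original constant under the condition, and the constant $1+q/\pmin$ without it.
\end{itemize}

Section~\ref{related} discusses earlier work. Sections~\ref{model} and~\ref{nash} describe the game and its equilibria, Section~\ref{gauss} states the theorem, and Section~\ref{conclusions} concludes. The proofs are in the appendices; the whole proof of the theorem is Appendix~\ref{proof.main}.

\section{Related Work}\label{related}

\paragraph{Non-Cooperative Regression Games.}
The game is due to Ioannidis and Loiseau~\cite{il}. Their claim that \gls{} is always optimal was corrected in~\cite{gast}, which contains the only proof of the Aitken-type theorem that we know. We take three ideas from that proof: the use of two agents with equal features and opposite perturbations, the comparison of the two potentials through Aitken's inequality, and the testing of an equilibrium against its own multiples. What we add is the exactly solvable example, the joint rescaling that replaces \cite[Lemma~1]{gast}, and the treatment of the upper bound on precision. Roussillon \emph{et al.}~\cite{rouss} study the many-agent limit of a variant with uncertain features and no such upper bound.

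\paragraph{Incentives in Estimation.}
Chessa \emph{et al.}~\cite{chessa} improve the equilibrium of an averaging game by imposing a minimum precision, and Cai \emph{et al.}~\cite{cai} induce effort through payments. In our setting, the analyst controls only the estimator.

\paragraph{Potential Games.}
We use potentials in the sense of Monderer and Shapley~\cite{ms}. That the equilibria of a game with a smooth convex cost potential are its minimizers is classical; see Neyman~\cite{neyman}, and compare \cite[Proposition~1]{rouss}.

\section{Model Description}\label{model}

The model and the four assumptions below are those of~\cite{gast}.

\paragraph{Notational conventions.}
Vectors are in boldface, $S^d_{++}$ is the cone of positive definite $d\times d$ matrices, and $\succeq$ is the positive semidefinite order. We set $1/\infty=0$.

\subsection{Linear Unbiased Estimators}

There are $n$ agents, whose public feature vectors form the rows of a matrix $X\in\R^{n\times d}$ of rank $d$. Agent $i$ reports a noisy label with a precision (inverse variance) $\lambda_i\in[0,1/\sigma^2]$ of her choice. We call $1/\sigma^2$ the \emph{cap}, and write $\Lambda=\operatorname{diag}(\lb)$. The analyst applies to the labels a matrix
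\[
L=(X^T\Lambda X)^{-1}X^T\Lambda+D^T,\qquad D^TX=0,
\]
where $D\in\R^{n\times d}$ does not depend on $\lb$. Throughout, a \emph{linear unbiased estimator} means one of this form, and \gls{} is the case $D=0$. If $\db_i^T$ is the $i$th row of $D$, the covariance of the estimate is
\begin{equation}\label{cov}
V_L(\lb)=(X^T\Lambda X)^{-1}+\sum_{i:\,\db_i\neq0}\frac{\db_i\db_i^T}{\lambda_i}.
\end{equation}

\subsection{The Non-Cooperative Game}

In the game $\Gamma_L$, agent $i$ minimizes $c_i(\lambda_i)+f_L(\lb)$. The first term is her \emph{disclosure cost}. The second is the \emph{estimation cost} $f_L(\lb)=F(V_L(\lb))$, taken to be $+\infty$ where \eqref{cov} is undefined. We write $C(\lb)=\sum_i c_i(\lambda_i)$.

\paragraph{Main Assumptions.}
\begin{assumption}\label{a1}
Each $c_i:\R_+\to\R_+$ is convex, continuous and non-decreasing.
\end{assumption}
\begin{assumption}\label{a2}
The function $F:S^d_{++}\to\R_+$ is convex, continuous and increasing: $F(V)>F(W)$ whenever $V\succeq W$ and $V\ne W$.
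\end{assumption}

\paragraph{Additional Assumptions.}
\begin{assumption}\label{a3}
For some $1\le\pmin\le\pmax\le\infty$, we have $s^{\pmin}c_i(\lambda)\le c_i(s\lambda)\le s^{\pmax}c_i(\lambda)$ for all $i$, $\lambda\ge0$ and $s\ge1$. The upper bound is void if $\pmax=\infty$.
\end{assumption}
\begin{assumption}\label{a4}
For some $q\ge1$, we have $F(sV)=s^qF(V)$ for all $V\in S^d_{++}$ and $s\geq 1$, and hence for all $s>0$.
\end{assumption}

By \eqref{cov}, Assumptions~\ref{a2} and~\ref{a4} give, respectively,
\begin{equation}\label{facts}
f_{\gls}(\lb)\le f_L(\lb)\qquad\text{and}\qquad f_L(s\lb)=s^{-q}f_L(\lb)\quad(s>0).
\end{equation}

\section{Nash Equilibria}\label{nash}

A unilateral deviation changes an agent's cost by the same amount as it changes the potential
\[
\Phi_L=C+f_L.
\]
A Nash equilibrium is \emph{non-trivial} if its estimation cost is finite. The analysis of~\cite{gast} identifies the non-trivial equilibrium with the minimizer of $\Phi_L$. Accordingly, $\lb^*_L$ will denote \emph{any minimizer of $\Phi_L$ on $[0,1/\sigma^2]^n$}; we do not need uniqueness. The following standard facts justify this convention.

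\begin{proposition}\label{prop}
Under Assumptions~\ref{a1} and~\ref{a2}, $\Phi_L$ has a minimizer, and every minimizer is a non-trivial Nash equilibrium. In particular, if $\Gamma_L$ has a unique non-trivial equilibrium, it is $\lb_L^*$. If $F$ is differentiable, every non-trivial equilibrium is a minimizer.
\end{proposition}

A proof is included in Appendix~\ref{proof.prop}. Note that for non-differentiable $F$, some selection among equilibria is unavoidable. Take $X=I_2$, $c_i(\lambda)=\lambda$, cap $2$, and $F$ equal to the trace plus the largest eigenvalue. Then $(t,t)$ is a Nash equilibrium of $\Gamma_{\gls}$ for every $t\in[1,\sqrt2]$, with estimation cost $3/t$.

\section{An Aitken-Type Theorem for Nash Equilibria}\label{gauss}

We say that the cap is \emph{slack} if every coordinate of $\lb^*_{\gls}$ is less than $1/\sigma^2$. This places no restriction on $\lb^*_L$.

\begin{theorem}\label{main}
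Among games satisfying Assumptions~\ref{a1} and~\ref{a2}, the following hold.

\noindent (i) For some game and some linear unbiased estimator $L$,
\[
f_L(\lb^*_L)<f_{\gls}(\lb^*_{\gls}).
\]
The game can be chosen to have monomial disclosure costs and a slack cap, and to satisfy Assumptions~\ref{a3} and~\ref{a4}.

\noindent (ii) Let Assumptions~\ref{a3} and~\ref{a4} hold, and let $L$ be any linear unbiased estimator. If the cap is slack, then
\begin{equation}\label{bound}
f_{\gls}(\lb^*_{\gls})\le\frac{\pmax(q+\pmin)}{\pmin(q+\pmax)}\,f_L(\lb^*_L).
\end{equation}
Whether or not the cap is slack, $f_{\gls}(\lb^*_{\gls})\le(1+q/\pmin)\,f_L(\lb^*_L)$, which is \eqref{bound} with $\pmax=\infty$.

\noindent (iii) If the cap is not slack, \eqref{bound} can fail, even when $\pmin=\pmax=q=1$.
\end{theorem}

The proof is in Appendix~\ref{proof.main}. The case $\pmin=\pmax$ of part \emph{(ii)} is worth recording.

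\begin{corollary}
Under Assumptions~\ref{a1}--\ref{a4} with $\pmin=\pmax$, if the cap is slack, no linear unbiased estimator has a smaller equilibrium estimation cost than \gls.
\end{corollary}

Theorem~5(ii) and Corollary~1 of~\cite{gast} are stated without the slackness condition, and part \emph{(iii)} refutes both in that form. The gap is in \cite[Lemma~1]{gast}, whose proof compares an equilibrium $\lb^*$ with $\lb^*/\kappa$ for $\kappa<1$. That profile is not admissible when some agent is at the cap. Such an agent behaves as though her cost were infinitely steep, which is why $\pmax$ gets replaced by $\infty$.

\section{Concluding Remarks}\label{conclusions}

The Aitken-type theorem rests on one explicit game and one rescaling. The rescaling uses only Assumption~\ref{a3} and the two relations in~\eqref{facts}. It therefore also bounds the estimation cost at potential minimizers when $D$ depends on $\lb$ in a scale-invariant way, as it does for ordinary least squares. We have not tried to optimize the constants in Theorem~\ref{main}\emph{(ii)}.

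\begin{thebibliography}{9}
\bibitem{aitken} A.~C. Aitken. On least squares and linear combination of observations. \emph{Proceedings of the Royal Society of Edinburgh}, 55:42--48, 1935.
\bibitem{bv} S.~Boyd and L.~Vandenberghe. \emph{Convex Optimization}. Cambridge University Press, 2004.
\bibitem{cai} Y.~Cai, C.~Daskalakis, and C.~Papadimitriou. Optimum statistical estimation with strategic data sources. In \emph{Proceedings of COLT}, 2015.
\bibitem{chessa} M.~Chessa, J.~Grossklags, and P.~Loiseau. A game-theoretic study on non-monetary incentives in data analytics projects with privacy implications. arXiv:1505.02414, 2015.
\bibitem{gast} N.~Gast, S.~Ioannidis, P.~Loiseau, and B.~Roussillon. Linear regression from strategic data sources. \emph{ACM Transactions on Economics and Computation}, 8(2), 2020. Our citations refer to the arXiv version, arXiv:1309.7824.
\bibitem{il} S.~Ioannidis and P.~Loiseau. Linear regression as a non-cooperative game. In \emph{Proceedings of WINE}, 2013.
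\bibitem{ms} D.~Monderer and L.~S. Shapley. Potential games. \emph{Games and Economic Behavior}, 14:124--143, 1996.
\bibitem{neyman} A.~Neyman. Correlated equilibrium and potential games. \emph{International Journal of Game Theory}, 26:223--227, 1997.
\bibitem{rouss} B.~Roussillon, N.~Gast, P.~Loiseau, and P.~Mertikopoulos. Asymptotic degradation of linear regression estimates with strategic data sources. In \emph{Proceedings of ALT}, PMLR 167:931--967, 2022.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop}}\label{proof.prop}

The set on which $f_L$ is finite is non-empty, convex and relatively open in $[0,1/\sigma^2]^n$, and $\Phi_L$ is continuous on it. On this set, $V_L\succeq\sigma^2(X^TX)^{-1}\succeq\varepsilon I$ for some $\varepsilon>0$. As $\lb$ approaches a point outside it, the largest eigenvalue $\rho$ of $V_L(\lb)$ tends to infinity. If $\vb$ is a corresponding unit eigenvector and $\rho\ge1+\varepsilon$, monotonicity and convexity of $F$ give
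\[
f_L(\lb)\ge F\big(\varepsilon I+(\rho-\varepsilon)\vb\vb^T\big)\ge(\rho-\varepsilon)\min_{\|\boldsymbol w\|=1}\big[F(\varepsilon I+\boldsymbol w\boldsymbol w^T)-F(\varepsilon I)\big].
\]
The minimum is positive by compactness, so $f_L(\lb)\to\infty$. Hence the sublevel sets of $\Phi_L$ are compact and a minimizer exists. No unilateral deviation from it lowers $\Phi_L$, so it is a non-trivial equilibrium.

Now let $F$ be differentiable, let $\lb$ be a non-trivial equilibrium, and let $\nb$ be any profile. Since $f_L$ is differentiable at $\lb$ and $C$ is separable, the one-sided derivative of $\Phi_L$ in the direction $\nb-\lb$ is the sum of its derivatives along the $n$ unilateral deviations from $\lambda_i$ towards $\nu_i$. Each of these is non-negative. Moreover, $\Phi_L$ is convex, because matrix inversion is convex on $S^d_{++}$ for the order $\succeq$ \cite[Section~3.6]{bv} and $F$ is convex and increasing. Thus $\Phi_L(\nb)\ge\Phi_L(\lb)$. \qed

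\section{Proof of Theorem~\ref{main}}\label{proof.main}

\subsection{Proof of (i) and (iii)}

Let $X=(1,1)^T$, $F(V)=V$ and $D=(\frac3{20},-\frac3{20})^T$, so that
\[
f_{\gls}(\lb)=\frac1{\lambda_1+\lambda_2},\qquad
f_L(\lb)=\frac1{\lambda_1+\lambda_2}+\frac9{400}\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big).
\]
Let $c_1(\lambda)=\lambda$ and $c_2(\lambda)=r\lambda^p/p$, with $r=\frac{53}{80}$ and $p\ge1$. All four assumptions hold, with $q=\pmin=1$ and $\pmax=p$. At the profile $(\frac14,1)$,
\[
-\nabla f_L=\big(\tfrac{16}{25}+\tfrac9{25},\ \tfrac{16}{25}+\tfrac9{400}\big)=(1,r)=\nabla C.
\]
Since $\Phi_L$ is strictly convex, for every cap of at least $1$ we get
\[
\lb^*_L=(\tfrac14,1),\qquad f_L(\lb^*_L)=\tfrac45+\tfrac9{80}=\tfrac{73}{80}=0.9125.
\]

The potential $\Phi_{\gls}$ is convex, and strict convexity of $s\mapsto1/s$ forces all its minimizers to have the same sum $\lambda_1+\lambda_2$. So it suffices to find one minimizer, using
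\[
\nabla\Phi_{\gls}(0,u)=\big(1-u^{-2},\ ru^{p-1}-u^{-2}\big).
\]

For \emph{(i)}, take $p=4$ and cap $2$. At $u=r^{-1/5}\in(1,2)$, the first partial derivative is positive and the second vanishes, so $(0,u)$ is a minimizer. The cap is slack, and $f_{\gls}(\lb^*_{\gls})=r^{1/5}>0.92>\frac{73}{80}$, because $0.92^5<0.66<r$.

For \emph{(iii)}, take $p=1$ and cap $1$. At $u=1$, the first partial derivative vanishes and the second is negative, so $(0,1)$ is a minimizer. Thus $f_{\gls}(\lb^*_{\gls})=1>\frac{73}{80}$, while the constant in \eqref{bound} equals $1$. \qed

\subsection{Proof of (ii)}

Write $\lb=\lb^*_{\gls}$, $\mb=\lb^*_L$, and
\[
A=C(\lb),\qquad a=f_{\gls}(\lb),\qquad B=C(\mb),\qquad b=f_L(\mb).
\]
Let $\gamma=1/\pmin$. Let $\alpha=1/\pmax$ if the cap is slack, and $\alpha=0$ otherwise. For $t\ge1$ close to $1$, the profiles $t^\alpha\lb$ and $t^{-\gamma}\mb$ are admissible. By minimality of $\lb$ and $\mb$, Assumption~\ref{a3} and \eqref{facts},
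\[
A+a+B+b\ \le\ \Phi_{\gls}(t^\alpha\lb)+\Phi_L(t^{-\gamma}\mb)\ \le\ tA+t^{-q\alpha}a+t^{-1}B+t^{q\gamma}b.
\]
Equality holds at $t=1$, so the right-hand side has a non-negative derivative there:
\[
q\alpha a-q\gamma b\le A-B.
\]
Also $A+a\le\Phi_{\gls}(\mb)\le B+b$ by \eqref{facts}, that is, $A-B\le b-a$. Hence $(1+q\alpha)\,a\le(1+q\gamma)\,b$, which gives both bounds. \qed

\end{document}
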